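# Isometric Preduals and the Schur Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Banach space without copies of $c_0$ need not be the unique isometric predual of its dual. For every $\varepsilon>0$, the space $C(\Delta)$ of continuous functions on the Cantor set has a $(1+\varepsilon)$-equivalent norm whose dual is isometric to the dual of a separable space with the Schur property. A second example shows that the Schur property and Pełczyński's property (V\*) together do not force uniqueness. Using the ball topology, we also prove a restricted uniqueness theorem which characterises the separable spaces without copies of $c_0$.

*MSC 2020:* 46B04; 46B10, 46B20, 46B25.

## 1. Introduction

A Banach space $X$ is a *unique predual* if every Banach space whose dual is isometric to $X^*$ is isometric to $X$. The space $c_0$ is not one, since $c_0^*$ and $c^*$ are both isometric to $\ell_1$. This paper settles two questions on whether $c_0$ is the only obstruction. They arise from the work of Godefroy and Talagrand (see the survey [G]), and we know of no earlier answer to either.

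**Question 1.1.** Is every Banach space without an isomorphic copy of $c_0$ a unique predual? Is this true at least for weakly sequentially complete spaces?

**Question 1.2.** Is every Banach space with Pełczyński's property (V\*) a unique predual?

Theorems 1.3 and 1.4 give negative answers. Theorem 1.5 describes the uniqueness that survives.

### 1.1. Unique preduals and the ball topology

Preduals of von Neumann algebras and spaces with the Radon–Nikodým property are unique preduals; see [G]. Godefroy and Talagrand [GT] proved the same for spaces with *property (X)*. This property says that every element of $X^{**}$ which respects the weak\* sums of weakly unconditionally Cauchy series in $X^*$ belongs to $X$. It heads the chain
$$
(\mathrm X)\ \Longrightarrow\ (\mathrm V^*)\ \Longrightarrow\ \text{weak sequential completeness}\ \Longrightarrow\ \text{no copy of }c_0 .
$$
Talagrand's example [T] shows that the first implication cannot be reversed. Pfitzner [Pf] established (X) for separable L-embedded spaces. More recently, following Weaver [W], Aliaga, Cúth and Vico [ACV] proved uniqueness for all Lipschitz-free spaces. As far as we know, all earlier examples of non-uniqueness contain $c_0$.

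The proof of Theorem 1.5 draws on the automatic continuity argument of Fang, Guo, Huang and Sukochev [FGHS, Chapter 3], which develops one of Kalton and Randrianantoanina [KR]. It combines weakly unconditionally Cauchy series with the ball topology of Godefroy and Kalton [GK]. The ball topology depends only on the norm, and it identifies weak\* limits on sets without $\ell_1$-sequences. We apply these two tools to a pair of preduals in place of an isometry.

### 1.2. Preduals with the Schur property

Let $\Delta$ be the Cantor set and $d_{BM}$ the Banach–Mazur distance. A space with the Schur property is weakly sequentially complete, so the following theorem answers Question 1.1.

**Theorem 1.3.** *For every $\varepsilon>0$ there are separable Banach spaces $X$ and $Y$ with isometric duals such that*

1. *$X$ has the Schur property;*
2. *$d_{BM}(Y,C(\Delta))\le 1+\varepsilon$;*
3. *some surjective linear isometry of $X^*$ is not $\sigma(X^*,X)$-continuous.*

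One cannot take $\varepsilon=0$, because every infinite-dimensional isometric predual of an $L_1$-space contains $c_0$ [Z].

The closest earlier constructions are the $\mathcal L_\infty$-spaces with the Schur property of Bourgain and Delbaen [BD] and of Bourgain and Pisier [BP]. The dual of such a space is *isomorphic* to the dual of a $C(K)$-space. We borrow from these papers the idea of imposing linear relations with a small coefficient. The new point is that the dual norm is a dual norm for both preduals at once.

The next theorem answers Question 1.2. Thus (X) is the only property in the chain above that implies uniqueness.

**Theorem 1.4.** *For every $\varepsilon>0$ there are separable Banach spaces $X$ and $Y$ with isometric duals such that $X$ has both the Schur property and property* (V\*), *while $d_{BM}(Y,C(\Delta;\ell_1))\le1+\varepsilon$.*

In both theorems $Y$ contains a copy of every separable Banach space. In particular, it is not isomorphic to $X$.

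### 1.3. What the absence of $c_0$ implies

A *concrete predual* of $Z$ is a closed subspace $X\subset Z^*$ for which the canonical map $Z\to X^*$ is a surjective isometry.

**Theorem 1.5.** *Let $X\ne Y$ be concrete preduals of $Z$. Put $E=X\cap Y$, and let $N$ be the annihilator of $E$ in $Z$. Suppose that $E$ contains no copy of $c_0$. Then:*

1. *if $x\in X$ and $y\in Y$ agree on $N$, they vanish on $N$;*
2. *$N$ contains a copy of $\ell_1$.*

**Corollary 1.6.** *A separable Banach space $X$ contains no copy of $c_0$ if and only if, for every equivalent norm, $X$ is the only concrete predual $Y$ of $X^*$ for which $X/(X\cap Y)$ is reflexive.*

The proofs of Theorems 1.3 and 1.4 do not invoke Theorem 1.5. That theorem rules out passing from one predual to the other by a triangular change: once the common part is factored out, no common part may remain. Our examples use relations which feed the whole space back into itself.

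## 2. Preliminaries

Scalars are real, and $B_X$ is the closed unit ball of $X$.

### 2.1. Banach spaces

The *ball topology* of a Banach space is the coarsest topology in which all closed balls are closed.

**Theorem 2.1** ([GK, Theorem 3.3]). *The ball topology is Hausdorff on every bounded absolutely convex set which contains no sequence equivalent to the unit vector basis of $\ell_1$.*

A series $\sum g_k$ is *weakly unconditionally Cauchy* (wuC) if the sums $\sum_{k\le n}\pm g_k$ are uniformly bounded. By the Bessaga–Pełczyński theorem, a space containing a wuC series with $\inf_k\|g_k\|>0$ contains $c_0$.

A space $X$ has *property* (V\*) [Pe] if for every bounded set $A\subset X$ which is not relatively weakly compact there is a wuC series $\sum g_k$ in $X^*$ with $\sup_{x\in A}|g_k(x)|\not\to0$. It has the *Schur property* if weakly null sequences are norm null.

We also use the principle of local reflexivity. Let $H\subset W^{**}$ be finite-dimensional, let $\Phi\subset W^*$ be finite, and let $\eta>0$. Then some operator $u:H\to W$ of norm at most $1+\eta$ fixes $H\cap W$ and satisfies $f(uh)=h(f)$ for all $h\in H$ and $f\in\Phi$. See [AK] for these standard results.

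### 2.2. Borel spaces

A *Cantor space* is a non-empty, compact, metrisable, zero-dimensional space without isolated points. Every such space is homeomorphic to $\Delta$. We write $M(T)$ for the finite signed measures on a standard Borel space $T$. We need three facts from [Ke, §§15, 18].

* **(B1)** An injective Borel map between standard Borel spaces has Borel range and Borel inverse.
* **(B2)** Every uncountable standard Borel space has a Cantor topology which generates its Borel sets.
* **(B3)** If $g:T\to\Gamma$ is a Borel surjection of standard Borel spaces, then every measure in $M(\Gamma)$ is the image of a measure in $M(T)$ of the same norm.

Fact (B3) holds because $g$ has a universally measurable section, by the Jankov–von Neumann theorem.

## 3. The ball topology and copies of $c_0$

**Lemma 3.1.** *Let $X$ be a concrete predual of $Z$, let $E\subset X$ be a closed subspace with annihilator $N\subset Z$, and let $x_0\in X\setminus E$. Suppose that $b\in Z^*$ agrees with $x_0$ on $N$. Let $G\subset E$ be finite, let $z\in Z$, and let $K>\max_{g\in G}\|b+g\|$. Then there is $a\in x_0+E$ such that*
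$$a(z)=b(z)\qquad\text{and}\qquad\max_{g\in G}\|a+g\|<K .$$

*Proof.* The bidual of $W=\mathbb Rx_0+E$ is canonically the subspace $\mathbb Rx_0+N^\perp$ of $Z^*$, which contains $b$. Choose $z_0\in N$ with $x_0(z_0)=1$. Apply local reflexivity to the span of $b$ and $G$, with the functionals $z|_W$ and $z_0|_W$, and put $a=ub$. Since $a(z_0)=b(z_0)=1$, we have $a\in x_0+E$. Also $a+g=u(b+g)$ for $g\in G$, so the norm estimate holds when $\eta$ is small. ∎

### 3.1. Proof of Theorem 1.5

(1) Suppose that $x_0\in X$ and $y_0\in Y$ have the same non-zero restriction to $N$. Then neither lies in $E$. The number $\delta=\operatorname{dist}(x_0-y_0,E)$ is positive, since otherwise $y_0\in X\cap Y=E$. Fix $K>\|x_0\|$.

We construct $a_k\in x_0+E$ and $e_k\in E$ with $\|e_k\|>\delta/4$ such that
$$
\|a_k+g\|<K\quad\text{for all } g\in G_k:=\Big\{\sum_{j\le k}\pm e_j\Big\}. \tag{3.1}
$$
Start with $a_0=x_0$ and $G_0=\{0\}$, and suppose that (3.1) holds for $k$.

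Lemma 3.1, applied to $Y$, gives $b\in y_0+E$ with $\max_{G_k}\|b+g\|<K$. Applied to $X$, it then gives $a'\in x_0+E$ with $\max_{G_k}\|a'+g\|<K$. Since $\|b-a'\|\ge\delta$, there is $z\in B_Z$ with $(b-a')(z)>\delta/2$. A third application gives $a''\in x_0+E$ with $\max_{G_k}\|a''+g\|<K$ and $a''(z)=b(z)$. Put
$$
a_{k+1}=\tfrac12(a''+a'),\qquad e_{k+1}=\tfrac12(a''-a').
$$
Then $\|e_{k+1}\|>\delta/4$. Moreover, $a_{k+1}\pm e_{k+1}$ equals $a''$ or $a'$, so (3.1) holds for $k+1$.

As $G_k=-G_k$, inequality (3.1) gives $\|g\|<K$ for all $g\in G_k$. Hence $\sum e_k$ is wuC and $E$ contains $c_0$, a contradiction.

(2) We have $N\ne\{0\}$, since otherwise $X=E=Y$. Suppose that $N$ contains no copy of $\ell_1$. The closed balls of $N$ are compact for both $\sigma(Z,X)$ and $\sigma(Z,Y)$. By Theorem 2.1, the ball topology of $N$ is Hausdorff on $B_N$. It is coarser than both compact topologies, so all three coincide on $B_N$.

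Take $y\in Y$ which does not vanish on $N$. It is $\sigma(Z,X)$-continuous on the unit ball of $N=(X/E)^*$. By the Krein–Šmulian theorem it agrees on $N$ with some $x\in X$. This contradicts (1). ∎

### 3.2. Proof of Corollary 1.6

Suppose that $X$ contains no copy of $c_0$ and that $X/(X\cap Y)$ is reflexive. Then $N$ is reflexive, so Theorem 1.5(2) gives $X=Y$.

Conversely, suppose that $X$ is separable and contains $c_0$. By Sobczyk's theorem we may renorm it as $X_1\oplus_\infty c_0$. The space $W=\{a\in\ell_\infty:\lim_n a_n=a_1\}$ is a concrete predual of $\ell_1$. Therefore $Y=X_1\oplus_\infty W$ is a second concrete predual of $X^*$, and $X\cap Y$ has codimension one in $X$. ∎

## 4. Two compact topologies on one Borel space

Compact metrisable topologies with the same Borel sets have the same measures. This is a classical source of spaces $C(K)$ with isometric duals. We shall pass to a quotient of the space of measures by a subspace which is weak\* closed for two such topologies.

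### 4.1. Preduals defined by linear relations

Let $T$ be a standard Borel space, and let $\mathcal B$ be a closed subspace of the bounded Borel functions on $T$, with the supremum norm. Let $\mathcal M\subset\mathcal B^*$ consist of the functionals given by measures on $T$.

Call a closed subspace $V\subset\mathcal B$ *admissible* if both of the following hold:

* $V\subset C(T,\tau)$ for some compact metrisable topology $\tau$ generating the Borel sets;
* every measure which annihilates $V$ also annihilates $\mathcal B$.

By the Hahn–Banach and Riesz theorems, each functional on an admissible $V$ is given by a measure of the same norm. All measures representing it define the same element of $\mathcal M$. Consequently, restriction identifies $\mathcal M$ isometrically with $V^*$, and each element of $\mathcal M$ is represented by a measure of the same norm.

Let $P$ and $L$ be contractions on $\mathcal B$ whose adjoints preserve $\mathcal M$, with $P^2=P$ and $PL=L$. Fix $0<\theta<1$ and put
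$$
D=P-\theta L=P(I-\theta L),\qquad R=D^*\mathcal M,\qquad \Gamma=\{D^*\delta_p:p\in T\}.
$$
None of these objects involves a topology on $T$.

**Proposition 4.1.** *Let $V$ be admissible.*

1. *If $\Gamma$ is $\sigma(\mathcal M,V)$-compact, then $R$ is $\sigma(\mathcal M,V)$-closed, and $(V\cap\ker D)^*=\mathcal M/R$ isometrically.*
2. *If $PV\subset V$ and $LV\subset V$, then $\Gamma$ is $\sigma(\mathcal M,V)$-compact, and*
$$d_{BM}(V\cap\ker D,\;V\cap\ker P)\le\frac{1+\theta}{1-\theta}.$$

*Proof.* (1) Since $V$ is separable, $\Gamma$ is metrisable and $p\mapsto D^*\delta_p$ is a Borel surjection onto it. For $\mu\in M(T)$ and $\phi\in V$ we have
$$
\langle D^*\mu,\phi\rangle=\int_T\langle D^*\delta_p,\phi\rangle\,d\mu(p).
$$
By (B3), the set $D^*B_{\mathcal M}$ is the image of $B_{M(\Gamma)}$ under the adjoint of the natural operator $V\to C(\Gamma)$. Hence it is $\sigma(\mathcal M,V)$-compact.

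Let $r=D^*f\in R$, and put $f'=P^*f$. Then $r=D^*f'=(I-\theta L^*)f'$, so $\|f'\|\le\|r\|/(1-\theta)$. It follows that
$$
R\cap B_{\mathcal M}=B_{\mathcal M}\cap(1-\theta)^{-1}D^*B_{\mathcal M},
$$
and this set is compact. By the Krein–Šmulian theorem, $R$ is $\sigma(\mathcal M,V)$-closed. Its annihilator in $V$ is $V\cap\ker D$, which proves (1).

(2) Here $DV\subset V$, so $p\mapsto D^*\delta_p$ is continuous from $(T,\tau)$ to $\sigma(\mathcal M,V)$. Thus $\Gamma$ is compact. The operator $I-\theta L$ is invertible on $V$ and maps $V\cap\ker D$ onto $V\cap\ker P$. Its norm is at most $1+\theta$, and its inverse has norm at most $(1-\theta)^{-1}$. ∎

We shall also check compactness through the following observation.

> **(∗)** A bounded set $\{0\}\cup\bigcup_{m\ge0}\Gamma_m\subset V^*$ is weak\* compact if each $\Gamma_m$ is weak\* compact and $\sup_{f\in\Gamma_m}|f(\phi)|\to0$ for every $\phi\in V$.

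### 4.2. A change of topology

The next lemma uses the familiar contraction argument for infinite trees; compare [AN].

**Lemma 4.2.** *Let $(T,d)$ be a compact metric space, and let $F$ and $\Lambda$ be Cantor spaces. Let $\beta:F\sqcup(\Lambda\times T\times T)\to T$ be a Borel bijection such that*
$$
d\big(\beta(\lambda,p,q),\beta(\lambda,p',q')\big)\le\tfrac12\max\{d(p,p'),d(q,q')\} \tag{4.1}
$$
*for all $\lambda,p,q,p',q'$. Then $T$ has a second topology with the same Borel sets, making it a Cantor space $T'$, such that $\beta:F\sqcup(\Lambda\times T'\times T')\to T'$ is a homeomorphism.*

*Proof.* Let $\mathcal T$ be the set of maps $\ell$ from the finite binary words to $F\sqcup\Lambda\sqcup\{*\}$ such that $\ell(\emptyset)\ne*$ and
$$
\ell(vi)\ne*\iff\ell(v)\in\Lambda\qquad(i=0,1).
$$
Its elements are finite or infinite binary trees, with leaves labelled in $F$ and other vertices labelled in $\Lambda$. It is closed in the product topology, so it is compact, metrisable and zero-dimensional. Splitting a tree at its root gives a homeomorphism
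$$
\mathcal T\cong F\sqcup(\Lambda\times\mathcal T\times\mathcal T). \tag{4.2}
$$
In particular, $\mathcal T$ has no isolated points.

For $x\in T$, define $\ell_x\in\mathcal T$ recursively, starting from $x_\emptyset=x$:

* if $x_v=\beta(f)$ with $f\in F$, put $\ell_x(v)=f$;
* if $x_v=\beta(\lambda,p,q)$, put $\ell_x(v)=\lambda$, $x_{v0}=p$ and $x_{v1}=q$.

All remaining words receive the label $*$. The map $x\mapsto\ell_x$ is Borel by (B1).

Fix $\ell\in\mathcal T$. Since $\beta$ is injective, $\ell_x=\ell$ holds exactly when $x=x_\emptyset$ for a family $(x_v)_{\ell(v)\ne*}$ in $T$ which solves
$$
x_v=\beta(\ell(v))\ \text{ if }\ell(v)\in F,\qquad x_v=\beta(\ell(v),x_{v0},x_{v1})\ \text{ if }\ell(v)\in\Lambda .
$$
By (4.1), the right-hand sides define a strict contraction on the space of such families, with the supremum metric. The system therefore has exactly one solution.

Thus $x\mapsto\ell_x$ is a Borel bijection, and hence a Borel isomorphism. Transport the topology of $\mathcal T$ to $T$. Then $\beta$ becomes the homeomorphism (4.2). ∎

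### 4.3. A code

Let $S=\{0,1,2\}^{\mathbb N}$, where $\mathbb N=\{1,2,\dots\}$. Let $T=A^{\mathbb N}$ for a finite alphabet $A$. We write $|p\wedge q|$ for the length of the longest common initial segment of two sequences, and use the metric $2^{-|p\wedge q|}$.

Identify $j\in\mathbb N$ with the indicator sequence of $\{j\}$, and $0$ with the zero sequence. This turns $\{0,1,2,\dots\}$ into a compact space $J$ in which $j\to0$ as $j\to\infty$. Writing the $k$-th symbols of four sequences as the $k$-th binary block of a fixed length, we obtain a continuous injection
$$
\kappa:S\times J\times T\times T\to\{0,1\}^{\mathbb N}.
$$
Its first $r$ digits depend only on the first $r$ symbols of its arguments.

Put $\Lambda=S\times\{0,1,2,\dots\}$. For $\lambda=(\omega,n)\in\Lambda$ and $p,q\in T$, call $m=\min\{n,|p\wedge q|\}$ the *level* of $(\lambda,p,q)$. Define, by concatenation,
$$
\nu(\lambda,p,q)=\omega_1\cdots\omega_{m+1}\;2\;\kappa(\omega,n-m,p,q)\in S .
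$$
Let $F$ be the complement in $S$ of the range of $\nu$.

**Lemma 4.3.**

1. *The map $\nu$ is Borel and injective. The set $F$ is Borel and contains every sequence with infinitely many $2$'s.*
2. *If $|p\wedge p'|\ge r$ and $|q\wedge q'|\ge r$, then the levels of $(\lambda,p,q)$ and $(\lambda,p',q')$ are equal or are both at least $r$. Moreover, $|\nu(\lambda,p,q)\wedge\nu(\lambda,p',q')|\ge r+1$.*
3. *For each $m$, the following subset of $S^2\times T^2$ is compact:*
$$\Sigma_m=\{(\nu(\lambda,p,q),\nu(\lambda,q,p),p,q):(\lambda,p,q)\text{ has level }m\}.$$

*Proof.* (1) For fixed $n$, the map $\nu$ is continuous in $(\omega,p,q)$. The last $2$ of $\nu(\lambda,p,q)$ is in position $m+2$. This determines $m$, and the tail then determines $\omega$, $n-m$, $p$ and $q$. Now use (B1).

(2) We have $\min\{|p\wedge q|,r\}=\min\{|p'\wedge q'|,r\}$, so the two levels satisfy $\min\{m,r\}=\min\{m',r\}$. If $m=m'$, the codes share at least $m+2+r$ symbols. If $m,m'\ge r$, both begin with $\omega_1\cdots\omega_{r+1}$.

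(3) Put $j=n-m$. Triples of level $m$ correspond to the points $(\omega,j,p,q)$ of the set
$$
\{j=0,\ |p\wedge q|\ge m\}\cup\{|p\wedge q|=m\}.
$$
This set is closed in $S\times J\times T\times T$, and $\Sigma_m$ is a continuous image of it. ∎

By (B2), we equip $F$ and $\Lambda$ with Cantor topologies generating their Borel sets. These topologies are used only through Lemma 4.2.

**Lemma 4.4.** *Let $(\phi^i)$ be a bounded sequence in $C(T)$ with no norm convergent subsequence. Then there is $\gamma>0$ such that, for every $n$, there are $i\ge n$ and $p,q\in T$ with*
$$|p\wedge q|\ge n\qquad\text{and}\qquad|\phi^i(p)-\phi^i(q)|>\gamma .$$

*Proof.* By the Arzelà–Ascoli theorem the sequence is not equicontinuous, whereas each of its finite subsets is. ∎

From now on, $\theta\in(0,1)$ is fixed so that $(1+\theta)/(1-\theta)\le1+\varepsilon$.

## 5. Proof of Theorem 1.3

Take $T=S$, and let $\mathcal B$ be the space of all bounded Borel functions on $S$, so that $\mathcal M=M(S)$. Let $\iota$ be the Borel involution which fixes $F$ pointwise and exchanges $\nu(\lambda,p,q)$ with $\nu(\lambda,q,p)$. Define
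$$
P\phi=\tfrac12(\phi-\phi\circ\iota),\qquad
L\phi(s)=\begin{cases}\frac12\big(\phi(p)-\phi(q)\big),& s=\nu(\lambda,p,q),\\[2pt] 0,& s\in F.\end{cases}
$$
These are contractions with $P^2=P$ and $PL=L$. Each is half the difference of two composition operators given by Borel maps, so their adjoints preserve $\mathcal M$. The equation $D\phi=0$ means that
$$
\phi(\nu(\lambda,p,q))-\phi(\nu(\lambda,q,p))=\theta\big(\phi(p)-\phi(q)\big)\quad\text{for all }\lambda,p,q. \tag{5.1}
$$

### 5.1. The first predual

The space $V=C(S)$ is admissible. Put $X=V\cap\ker D$. We have $\Gamma=\{0\}\cup\bigcup_m\Gamma_m$, where
$$
\Gamma_m=\Big\{\tfrac12(\delta_s-\delta_{s'})-\tfrac\theta2(\delta_p-\delta_q):(s,s',p,q)\in\Sigma_m\Big\}.
$$
Each $\Gamma_m$ is weak\* compact by Lemma 4.3(3). On $\Sigma_m$ we have $|s\wedge s'|\ge m$ and $|p\wedge q|\ge m$. Hence (∗) applies, by uniform continuity. Proposition 4.1(1) gives $X^*=\mathcal M/R$.

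Suppose that $(\phi^i)\subset X$ is weakly null with $\|\phi^i\|=1$. It has no norm convergent subsequence, so Lemma 4.4 provides $\gamma>0$. Consider the open sets
$$
O_l=\{s\in S:|\phi^i(s)|>\theta\gamma/2\text{ for some }i\ge l\}.
$$
Given $\omega\in S$ and $n\ge l$, choose $i,p,q$ as in Lemma 4.4 and put $\lambda=(\omega,n)$. The triple $(\lambda,p,q)$ has level $n$, so both $\nu(\lambda,p,q)$ and $\nu(\lambda,q,p)$ begin with $\omega_1\cdots\omega_{n+1}$. By (5.1), one of them lies in $O_l$. Thus every $O_l$ is dense.

Baire's theorem gives $s\in\bigcap_lO_l$. Then $\phi^i(s)\not\to0$, a contradiction. So $X$ has the Schur property.

### 5.2. The second predual

Let $\beta$ be the identity on $F$ and equal to $\nu$ on $\Lambda\times S\times S$. By Lemma 4.3, it satisfies the hypotheses of Lemma 4.2. Let $S'$ be the resulting Cantor space.

In $S'$, the set $F$ is clopen and $\iota$ is continuous. Off $F$, the maps $\nu(\lambda,p,q)\mapsto p$ and $\nu(\lambda,p,q)\mapsto q$ are continuous. Hence $P$ and $L$ preserve the admissible space $V'=C(S')$.

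Put $Y=V'\cap\ker D$. By Proposition 4.1,
$$
Y^*=\mathcal M/R=X^*,\qquad d_{BM}\big(Y,C(S'/\iota)\big)\le1+\varepsilon .
$$
The quotient $S'/\iota$ is compact and metrisable. It is zero-dimensional because invariant clopen sets separate the orbits. It has no isolated points because $S'$ has no non-empty finite open set. Hence it is a Cantor space, and (2) follows.

### 5.3. An isometry which is not weak\* continuous

Choose distinct $f_1,f_2\in F$. Exchange these two labels at all leaves of all trees in the proof of Lemma 4.2. This defines a Borel involution $\alpha$ of $S$ which acts on $F$ as the transposition of $f_1$ and $f_2$, and which satisfies
$$\alpha(\nu(\lambda,p,q))=\nu(\lambda,\alpha p,\alpha q).$$
Composition with $\alpha$ commutes with $P$ and $L$. So $\alpha$ induces an isometric involution $U$ of $\mathcal M/R=X^*$.

Suppose that $U$ is $\sigma(X^*,X)$-continuous. Then $x\circ\alpha\in X$ for every $x\in X$. The continuous functions $x$ and $x\circ\alpha$ agree on $F\setminus\{f_1,f_2\}$, which is dense in $S$. Thus $x(f_1)=x(f_2)$ for all $x\in X$, which means that $\delta_{f_1}-\delta_{f_2}\in R$.

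On the other hand, $\phi=(I-\theta L)^{-1}\chi_{\{f_1\}}$ belongs to $\ker D$, so $R$ annihilates it. Since $L\phi$ vanishes on $F$, we have $\phi(f_1)=1$ and $\phi(f_2)=0$. This contradiction proves (3). ∎

## 6. Proof of Theorem 1.4

Let $Q=\{-1,1\}^{\mathbb N}$. Apply Section 4.3 with $T=S\times Q=(\{0,1,2\}\times\{-1,1\})^{\mathbb N}$. Let $\mathcal B$ consist of the functions
$$
\phi(s,a)=\sum_k\phi_k(s)a_k,\qquad \phi_k\text{ Borel},\quad\sup_s\sum_k|\phi_k(s)|<\infty .
$$
The last supremum equals $\sup_T|\phi|$. Thus $\mathcal B$ is isometrically the space of bounded Borel maps $S\to\ell_1$.

If $s=\nu(\lambda,p,q)$ and $(\lambda,p,q)$ has level $m$, put $k(s)=m+2$ and
$$
P\phi(s,a)=\phi_{k(s)}(s)\,a_{k(s)},\qquad L\phi(s,a)=\tfrac12\big(\phi(p)-\phi(q)\big)\,a_{k(s)} .
$$
If $s\in F$, put $k(s)=1$ and $P\phi(s,a)=L\phi(s,a)=0$.

Again $P$ and $L$ are contractions on $\mathcal B$ with $P^2=P$ and $PL=L$. Each is half the difference of two composition operators. For $P$, use the identity and the map which changes the sign of $a_{k(s)}$ when $s\notin F$. For $L$, use the maps sending $(s,a)$ to $p$ and to $q$, in the order given by that sign. So the adjoints preserve $\mathcal M$. The equation $D\phi=0$ means that
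$$
\phi_{m+2}(\nu(\lambda,p,q))=\tfrac\theta2\big(\phi(p)-\phi(q)\big)\quad\text{whenever $(\lambda,p,q)$ has level }m. \tag{6.1}
$$

### 6.1. The first predual

The subspace $V=C(S;\ell_1)$ of $\mathcal B$ is contained in $C(T)$. A measure annihilating $V$ annihilates $g(s)a_k$ for all continuous $g$, and hence for all bounded Borel $g$. By dominated convergence it annihilates $\mathcal B$. So $V$ is admissible. Put $X=V\cap\ker D$.

Here $\Gamma=\{0\}\cup\bigcup_m\Gamma_m$, where $\Gamma_m$ consists of the functionals
$$
\phi\mapsto\pm\Big(\phi_{m+2}(s)-\tfrac\theta2\big(\phi(p)-\phi(q)\big)\Big),\qquad(s,s',p,q)\in\Sigma_m .
$$
Each $\Gamma_m$ is weak\* compact. A function $\phi\in V$ is uniformly continuous on $T$. As a map from $S$ to $\ell_1$ it has compact range, so $\sup_s|\phi_{m+2}(s)|\to0$. Thus (∗) applies, and $X^*=\mathcal M/R$.

Let $(\phi^i)\subset X$ be bounded with no norm convergent subsequence, and take $\gamma$ from Lemma 4.4. The sets
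$$
O_l=\{s\in S:|\phi^i_k(s)|>\theta\gamma/2\text{ for some }i,k\ge l\}
$$
are open. Given $\omega\in S$ and $n\ge l$, choose $i,p,q$ as in Lemma 4.4. The point $s=\nu((\omega,n),p,q)$ begins with $\omega_1\cdots\omega_{n+1}$, and (6.1) gives $|\phi^i_{n+2}(s)|>\theta\gamma/2$. Hence every $O_l$ is dense.

By Baire's theorem there are a single point $s\in S$ and increasing sequences $(i_r)$ and $(k_r)$ such that
$$
|\phi^{i_r}_{k_r}(s)|>\theta\gamma/2\qquad(r\ge1). \tag{6.2}
$$
The functionals $g_k(\phi)=\phi_k(s)$ satisfy $\sum_k|g_k(\phi)|\le\|\phi\|$, so $\sum g_k$ is wuC in $X^*$. By (6.2), $\sup_i|g_k(\phi^i)|\not\to0$. Every bounded set which is not relatively weakly compact contains a sequence $(\phi^i)$ of the above kind. Therefore $X$ has property (V\*).

Inequality (6.2) also shows that the vectors $(\phi^i_k(s))_k\in\ell_1$ do not tend to zero in norm. As $\ell_1$ has the Schur property, $(\phi^i)$ is not weakly null. A normalised weakly null sequence has no norm convergent subsequence, so $X$ contains no such sequence. Thus $X$ has the Schur property.

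### 6.2. The second predual

We change coordinates so that the distinguished coordinate $k(s)$ always comes first. Put
$$
\pi_ka=(a_2,\dots,a_k,a_1,a_{k+1},\dots),\qquad h(s,a)=(s,\pi_{k(s)}a),
$$
where $\pi_1$ is the identity. Then $h$ is a Borel bijection of $T$, and $\phi\mapsto\phi\circ h$ is a surjective isometry of $\mathcal B$. Note that
$$
(\pi_ka)_k=a_1,\qquad|\pi_ka\wedge\pi_{k'}a|\ge\min\{k,k'\}-1 . \tag{6.3}
$$

Define a Borel bijection $\beta:(F\times Q)\sqcup\big((\Lambda\times Q)\times T\times T\big)\to T$ by
$$
\beta(f,a)=(f,a),\qquad\beta\big((\lambda,a),p,q\big)=h\big(\nu(\lambda,p,q),a\big).
$$
We check (4.1). Suppose that $|p\wedge p'|\ge r$ and $|q\wedge q'|\ge r$, and put $s=\nu(\lambda,p,q)$ and $s'=\nu(\lambda,p',q')$. By Lemma 4.3(2), we have $|s\wedge s'|\ge r+1$. By the same lemma, either $k(s)=k(s')$ or both numbers are at least $r+2$. In both cases, (6.3) shows that $\pi_{k(s)}a$ and $\pi_{k(s')}a$ share their first $r+1$ symbols. This proves (4.1).

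Lemma 4.2, applied with the Cantor spaces $F\times Q$ and $\Lambda\times Q$, now gives a Cantor space $T'$. Let $S'$ be the set $S$ with the topology transported from $F\sqcup(\Lambda\times T'\times T')$ by the identity and $\nu$. It is a Cantor space with the same Borel sets as $S$. Since $\beta$ is a homeomorphism for $T'$, the map $h:S'\times Q\to T'$ is a homeomorphism. Put
$$
V'=\{\phi\in\mathcal B:\phi\circ h\in C(S';\ell_1)\}.
$$
Then $V'\subset C(T')$. The argument of Section 6.1, applied in the coordinates given by $h$, shows that $V'$ is admissible.

Let $\phi\in V'$ and $\psi=\phi\circ h$. For $s=\nu(\lambda,p,q)$, formula (6.3) gives
$$
(P\phi)(h(s,a))=\psi_1(s)\,a_1,\qquad (L\phi)(h(s,a))=\tfrac12\big(\phi(p)-\phi(q)\big)\,a_1 .
$$
Both functions vanish when $s$ lies in the clopen set $F\subset S'$. Off $F$, the points $p,q\in T'$ depend continuously on $s\in S'$. Hence $P$ and $L$ preserve $V'$.

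Put $Y=V'\cap\ker D$. Proposition 4.1 gives
$$
Y^*=\mathcal M/R=X^*,\qquad d_{BM}(Y,V'\cap\ker P)\le1+\varepsilon .
$$
Finally, $V'\cap\ker P$ is isometric to
$$\{\psi\in C(S';\ell_1):\psi_1=0\text{ on }S'\setminus F\}.$$
Deleting the first coordinate on the clopen set $S'\setminus F$ maps this space isometrically onto $C(S';\ell_1)$, which is isometric to $C(\Delta;\ell_1)$. ∎
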